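# The Picard group of the stack of smooth cyclic covers: a proof by two inequalities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arsie and Vistoli proved that the stack of smooth uniform cyclic covers of projective $n$-space, of degree $r$ and branched in degree $rd$, has cyclic Picard group of order $r(rd-1)^n\gcd(d,n+1)$. We give a short, self-contained proof directly over the base ring. Its core is the weight of the discriminant, which we bound above by counting monomials and below by counting the distinct roots of a polynomial in one variable. The proof uses no intersection theory, resultants or projective duality, and needs no birationality or multiplicity-one statement. A separate final section removes the hypothesis on the characteristic.

## 1. Introduction

### The theorem

Fix positive integers $n,r,d$ and put $m=rd$. We work over a commutative ring $R$.

An object of $\mathcal H(n,r,d)$ over an $R$-scheme $S$ consists of a Brauer–Severi scheme $P\to S$ of relative dimension $n$ and a cover $\pi\colon Y\to P$ with an action of $\mu_r$. Locally on $P$, the cover must have the form $y^r=h$, where $\mu_r$ scales $y$ and $h$ defines a Cartier divisor flat over $S$, the *branch divisor*. The weight-one summand of $\pi_*\mathcal O_Y$ must have degree $-d$ on the geometric fibres. The substack $\mathcal H_{\rm sm}(n,r,d)$ consists of the covers whose branch divisor is smooth over $S$.

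The local equation shows that $\pi_*\mathcal O_Y=\bigoplus_{i=0}^{r-1}L^{-i}$ for a line bundle $L$, with multiplication determined by a map $L^{-r}\to\mathcal O_P$. Conversely, such a map defines an algebra of this form. So an object is the same as a triple $(P,L,\sigma)$, where $L$ has degree $d$ on the geometric fibres and $\sigma\in H^0(P,L^r)$ is nonzero on every fibre. For $r=1$ we take the triples as the definition, as in [AV, Remark 3.3].

**Theorem 1** ([AV, Theorem 5.1]). *Let $R$ be a unique factorization domain (UFD) whose characteristic does not divide $2rd$. Then $\operatorname{Pic}\mathcal H_{\rm sm}(n,r,d)$ is cyclic of order*
$$r(rd-1)^n\gcd(d,n+1).$$

The ring $R$ need not be noetherian, and $2rd$ need not be invertible in it. In the degenerate case $r=d=1$, "order $0$" means infinite cyclic.

We also prove the quotient presentation [AV, Theorem 4.1 and Corollary 4.2] on which the theorem rests. We do not treat the separate results of [AV, §6] on non-uniform triple covers.

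### Earlier proofs

The proof in [AV] has four parts:

1. reduction to a field, using divisors and reflexive sheaves on stacks;
2. reduction to the degree of the hypersurface of singular forms, using equivariant Chow groups;
3. an intersection computation on the incidence variety of pairs (form, singular point);
4. a proof that this variety maps birationally to the hypersurface.

Poma, Talpo and Tonini [PTT] gave another proof for $n=1$ over a field. Gorchinskiy and Viviani [GV] constructed geometric generators in the hyperelliptic case. The recent preprint [Con] treats related stacks of configurations on the line in every characteristic.

For general $n$, the shortest route I know replaces parts 3 and 4 by citing the degree and irreducibility of the discriminant. This moves the work into the cited proof:

- Demazure [De] develops multivariate resultants, and obtains irreducibility when the characteristic does not divide $m(m-1)$. This does not cover Theorem 1.
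- Saito [Sa, §2] obtains irreducibility in all odd characteristics using the theory of dual varieties in SGA 7.
- Benoist [Be] treats all characteristics using toric geometry and projective duality.
- Di Lorenzo [DL] rederives Benoist's degree formulas by equivariant intersection theory.

### What is new

The contribution is the proof in Section 2. We start from the *prime* equation of the singular forms and determine its weight by two elementary inequalities. An intersection or resultant computation gives, a priori, only a power of that equation, so a further argument must show that the exponent is one. Here that question does not arise. Section 2 thus replaces parts 3 and 4. Since it works over $R$, parts 1 and 2 can be replaced by listing the units of one UFD.

The ingredients have classical sources. The upper bound is an instance of Perron's bound on algebraic dependence relations [Pe, Satz 57], and we prove the case we need. The lower bound uses sums of one-variable polynomials, which [AV] use for a different purpose, to construct a hypersurface with one node. Section 3 is the argument of [AV], condensed. Section 4 is the standard description of linearizations by units, as in [KKV].

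We assume only textbook facts: Gauss's lemma, irreducibility of the determinant, the Jacobian criterion, properness of $\mathbb P^n$, the theorem on dimensions of fibres, the automorphisms and line bundles of $\mathbb P^n_S$, and flat descent.

## 2. The discriminant and its weight

Write the universal form of degree $m$ as
$$F=\sum_{\alpha\in\mathbb N^n,\ |\alpha|\le m}a_\alpha X_0^{m-|\alpha|}X_1^{\alpha_1}\cdots X_n^{\alpha_n}.$$
Put $A=R[a_\alpha]$ and $V=\operatorname{Spec}A$. Give $a_\alpha$ the *weight* $m-|\alpha|$, the exponent of $X_0$ in its monomial.

Let $Z\subset\mathbb P^n\times V$ be cut out by $F$ and its partial derivatives $\partial F/\partial X_i$. Let $U\subset V$ be the complement of the image of $Z$. By the Jacobian criterion, $U$ is the open subscheme of forms defining smooth hypersurfaces.

**Proposition 2.** *Let $m\ge2$, and let $R$ be a UFD whose characteristic does not divide $2m$. Then $U=\operatorname{Spec}A[1/\Delta]$ for a prime element $\Delta\in A$ that is homogeneous of weight $m(m-1)^n$.*

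*Proof.* Let $k$ be the fraction field of $R$.

**Step 1: the equation.** Write
$$f=F(1,x_1,\dots,x_n)=t+b_1x_1+\dots+b_nx_n+g(x),$$
where $g$ collects the terms of degree at least $2$. Let $c$ denote the coefficients of $g$. By Euler's identity, the chart $X_0\ne0$ of $Z$ is the spectrum of
$$B=A[x]/(f,\partial_1f,\dots,\partial_nf).$$
These equations simply eliminate $b$ and $t$:
$$b_i=-\partial_ig,\qquad t=\sum_i x_i\partial_ig-g. \tag{1}$$
So the natural map is a homomorphism of polynomial rings
$$\varphi\colon A=R[c,b_1,\dots,b_n,t]\longrightarrow B=R[c,x_1,\dots,x_n].$$
It preserves weights if each $x_i$ has weight $1$. Its kernel $\mathfrak p$ is a homogeneous prime ideal with $\mathfrak p\cap R=0$.

By symmetry, all $n+1$ standard charts of $Z$ are irreducible. They meet at $F=0$, $X=(1:\dots:1)$, so $\operatorname{Spec}B$ is dense in $Z$. Since $Z\to V$ is closed, its image $V\setminus U$ is the zero set of $\mathfrak p$.

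Over $k$, the form $X_1^m+\dots+X_n^m$ is singular only at $(1:0:\dots:0)$. Thus $\operatorname{Spec}B_k\to V_k$ has a nonempty finite fibre, and its image has dimension $\dim B_k=\dim V_k-1$. Hence $\mathfrak p$ has height one. As $A$ is a UFD, $\mathfrak p=(\Delta)$ for a homogeneous prime element $\Delta$. Let $w$ be its weight.

**Step 2: $w\le m(m-1)^n$.** The weight-$j$ parts $A_j$ and $B_j$ are free of finite rank over $A_0=B_0=R[a_\alpha:|\alpha|=m]$. The variable $t$ has weight $m$, and each $b_i$ has weight $m-1$. Counting monomials, the generating series of these ranks are
$$H_A(s)=\frac{Q(s)}{(1-s^m)(1-s^{m-1})^n},\qquad H_B(s)=\frac{Q(s)}{(1-s)^n}, \tag{2}$$
where $Q(s)=\prod_{2\le|\alpha|<m}(1-s^{m-|\alpha|})^{-1}$ comes from the common variables.

The exact sequences
$$0\to A_{j-w}\xrightarrow{\ \Delta\ }A_j\xrightarrow{\ \varphi\ }B_j$$
give $(1-s^w)H_A(s)\le H_B(s)$ for $0<s<1$. Equivalently,
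$$\frac{1-s^w}{1-s}\le\frac{1-s^m}{1-s}\left(\frac{1-s^{m-1}}{1-s}\right)^n .$$
Letting $s\to1$ gives the bound.

**Step 3: $w\ge m(m-1)^n$.** First we choose $q\in\bar k[z]$ of degree $m$ with $m-1$ distinct critical values.

- If $m-1\ne0$ in $k$, take $q=z^m-mz$. Its critical values are $(1-m)\zeta$, where $\zeta^{m-1}=1$.
- If $m-1=0$ in $k$, take $q=z^m+z^2+z$. Then $q'=z^{m-1}+2z+1$ has distinct roots, because $q''=2\neq0$. At a root $\xi$ we have $q(\xi)=q(\xi)-\xi q'(\xi)=-\xi^2$. These values are distinct, since $\xi\neq0$ and $-\xi$ is not a root: $q'(-\xi)$ equals $2$ for even $m$ and $-4\xi$ for odd $m$.

Next choose nonzero $\lambda_1,\dots,\lambda_n\in\bar k$ such that the $(m-1)^n$ sums $\sum_i\lambda_i\theta_i$, with each $\theta_i$ a critical value of $q$, are distinct. This only requires avoiding finitely many hyperplanes in $\bar k^n$.

Let $F_\tau$ be the degree-$m$ homogenization of
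$$\tau+\lambda_1q(x_1)+\dots+\lambda_nq(x_n).$$
It has no singular point on $X_0=0$, where $\partial F_\tau/\partial X_i=m\lambda_iX_i^{m-1}$ for $i\ge1$. It has a singular point with $X_0\ne0$ exactly when $-\tau$ is one of the sums above. Therefore $\Delta(F_\tau)\in\bar k[\tau]$ is a nonzero polynomial with $(m-1)^n$ distinct roots.

Only the coefficient $t$ varies with $\tau$, and it equals $\tau$ plus a constant. Hence $\deg_t\Delta\ge(m-1)^n$. Since $t$ has weight $m$ and no variable has negative weight, $w\ge m(m-1)^n$. ∎

## 3. The stack as a quotient

Let $V^\circ\subset V$ be the complement of the zero section. The group $\mathrm{GL}_{n+1}$ acts on $V$ by $\gamma F=F\circ\gamma^{-1}$, preserving $V^\circ$ and $U$. The scalar subgroup $\mu_d$ acts trivially, so the action factors through $G=\mathrm{GL}_{n+1}/\mu_d$.

**Proposition 3.** *Over any ring $R$,*
$$\mathcal H(n,r,d)\simeq[V^\circ/G],\qquad \mathcal H_{\rm sm}(n,r,d)\simeq[U/G].$$
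*The cover attached to a form $F$ has branch divisor $F=0$.*

*Proof.* The automorphism sheaf of the pair $(\mathbb P^n,\mathcal O(d))$ is an extension of $\mathrm{PGL}_{n+1}$ by $\mathbb G_m$. The natural homomorphism to it from $\mathrm{GL}_{n+1}$ induces the identity on $\mathrm{PGL}_{n+1}$ and $\lambda\mapsto\lambda^{-d}$ on $\mathbb G_m$. It is therefore fppf surjective with kernel $\mu_d$, so the automorphism sheaf is $G$.

Let $(P,L,\sigma)$ be a triple over $S$. Étale locally on $S$, the pair $(P,L)$ is isomorphic to $(\mathbb P^n,\mathcal O(d))$. These isomorphisms form a $G$-torsor $T\to S$. Transporting $\sigma$ along them gives an equivariant map $T\to V^\circ$.

Conversely, a torsor $T$ with such a map gives a $G$-equivariant triple $(\mathbb P^n_T,\mathcal O(d),F)$. It descends to $S$ because $\mathcal O(d)$ is relatively ample. The two constructions are mutually inverse and compatible with base change. The branch divisor $\sigma=0$ pulls back to $F=0$, so it is smooth exactly when $T$ maps into $U$. ∎

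## 4. Proof of Theorem 1

Put $d'=d/\gcd(d,n+1)$.

**Proposition 4.** *Let $R$ be a UFD. Suppose that $U=\operatorname{Spec}A[1/\Delta]$, with $\Delta$ prime and homogeneous of weight $w$. Then $\operatorname{Pic}[U/G]\cong d'\mathbb Z/w\mathbb Z$.*

*Proof.* On a quasi-compact open subscheme of the spectrum of a UFD, every line bundle is trivial: divide a nonzero rational section by a product of prime powers with the same divisor. So a line bundle on $[U/G]$ is given by a lift of the $G$-action to $U\times\mathbb A^1$,
$$\gamma\cdot(F,z)=(\gamma F,\ u(\gamma,F)z).$$
Here $u$ is a unit on $G\times U$, that is, a $\mu_d$-invariant unit on $\mathrm{GL}_{n+1}\times U$. It satisfies $u(1,F)=1$.

The coordinate ring of $\mathrm{GL}_{n+1}\times U$ is a polynomial ring over $R$ with the two primes $\det$ and $\Delta$ inverted. Its units are the elements $\rho\det(\gamma)^i\Delta(F)^j$, with $\rho\in R^\times$ and $i,j\in\mathbb Z$. Thus every unit satisfies
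$$u(\gamma,F)=\det(\gamma)^i\,u(1,F)\quad\text{for a unique } i\in\mathbb Z. \tag{3}$$
Consequently the lifts are exactly the characters $\det^i$ that are trivial on $\mu_d$. This condition says that $d\mid(n+1)i$, or $i\in d'\mathbb Z$. Tensor product adds the exponents.

Changing the trivialization by a unit $\rho\Delta^j$ on $U$ multiplies $u$ by $(\Delta(\gamma F)/\Delta(F))^j$. By (3), the ratio $\Delta(\gamma F)/\Delta(F)$ is a power of $\det\gamma$. At $\gamma=\operatorname{diag}(\lambda^{-1},1,\dots,1)$, with $\lambda$ an indeterminate, it equals $\lambda^w$. So it is $\det(\gamma)^{-w}$. Two exponents therefore give isomorphic line bundles exactly when they differ by a multiple of $w$. ∎

For $m\ge2$, Propositions 2, 3 and 4 show that $\operatorname{Pic}\mathcal H_{\rm sm}(n,r,d)$ is generated by the character $\det^{d'}$ and has order
$$\frac{m(m-1)^n}{d'}=r(rd-1)^n\gcd(d,n+1).$$

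For $m=1$, the scheme $U$ is the complement of the origin in $V=\mathbb A^{n+1}$. Removing the origin does not change the functions on $V$ or on $\mathrm{GL}_{n+1}\times V$. The proof of Proposition 4 then applies with $\Delta=1$ and $w=0$, and gives $\mathbb Z$. This completes the proof of Theorem 1. ∎

## 5. Complement: arbitrary characteristic

This section is not needed for Theorem 1. It refines the monomial count to remove the hypothesis on the characteristic, at the cost of computing a field degree. The resulting weight of the discriminant, including the factor $2$, is known [Be, Théorème 1.3].

**Theorem 5.** *Let $R$ be any UFD and let $rd\ge2$. Put $\varepsilon=2$ if $R$ has characteristic $2$ and $n$ is odd, and $\varepsilon=1$ otherwise. Then $\operatorname{Pic}\mathcal H_{\rm sm}(n,r,d)$ is cyclic of order $r(rd-1)^n\gcd(d,n+1)/\varepsilon$.*

*Proof.* Keep the notation of Section 2. The proof that $V\setminus U$ is the zero set of $\mathfrak p$ did not use the characteristic. By Propositions 3 and 4, it suffices to show that $\mathfrak p=(\Delta)$, with $\Delta$ of weight $w=m(m-1)^n/\varepsilon$.

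**Finiteness.** Let $K=\operatorname{Frac}A_0$, and put
$$A'=\varphi(A)\otimes_{A_0}K\ \subset\ B'=B\otimes_{A_0}K.$$
Let $f_m$ be the part of $f$ of degree $m$ in $x$. The quotient of $B'$ by the positive-weight elements of $A'$ is $K[x]/(f_m,\partial_1f_m,\dots,\partial_nf_m)$. This is finite-dimensional, because the generic form $f_m$ defines a smooth hypersurface in $\mathbb P^{n-1}_K$ by Bertini's theorem (an empty one if $n=1$).

By the graded Nakayama lemma, $B'$ is a finite $A'$-module. So the two rings have the same dimension. As before, $\mathfrak p$ has height one and is generated by a homogeneous prime $\Delta$, of some weight $w$.

**The exact count.** Let $M\subset N$ be the fraction fields of $A'\subset B'$, and let $e=[N:M]$. Choose an $M$-basis of $N$ consisting of homogeneous elements of $B'$. Let $E$ be the graded free $A'$-module they span.

Some nonzero homogeneous $\delta\in A'$ satisfies $\delta B'\subset E\subset B'$. Hence the ratio of the Hilbert series of $E$ and $B'$ tends to $1$ as $s\to1$. The Hilbert series of $A'$ is $(1-s^w)H_A$, so (2) gives
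$$ew=m(m-1)^n. \tag{4}$$
It remains to show that $e=\varepsilon$.

**The field degree.** We use the classical calculation behind biduality. Let $D_\alpha=\varphi(\partial\Delta/\partial a_\alpha)\in M$. Write $D_0$ for the element corresponding to $t$, and $D_i$ for the one corresponding to $b_i$.

The $D_\alpha$ are not all zero. Indeed, the kernel of $\varphi$ commutes with the flat extension $R\to\bar k$, so $\Delta$ remains prime over $\bar k$. It is thus neither a constant nor, in characteristic $p$, a $p$-th power. Some partial derivative is therefore nonzero, and it has too small a degree to be divisible by $\Delta$.

Put $v_i=D_i-x_iD_0$. Differentiate the identity $\varphi(\Delta)=0$ with respect to $x_j$ and to the coefficients of $g$, using (1). This gives
$$\sum_i v_i\,\partial_i\partial_jg=0,\qquad D_\alpha=D_0x^\alpha+\sum_i v_i\,\partial_i(x^\alpha). \tag{5}$$
The second identity also holds for $|\alpha|\le1$, by definition.

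At $x=0$, the Hessian $(\partial_i\partial_jg)$ is a generic symmetric matrix, or a generic alternating matrix in characteristic $2$. In characteristic $2$ the Hessian itself is alternating, so has even rank. Its rank over $N$ is therefore $n$ if $\varepsilon=1$, and $n-1$ if $\varepsilon=2$.

If $\varepsilon=1$, then (5) gives $v=0$ and $D_\alpha=D_0x^\alpha$. Hence $D_0\ne0$ and $x_i=D_i/D_0\in M$. So $e=1$.

Suppose $\varepsilon=2$. By (1), the $M$-derivations of $N$ correspond to the kernel of the Hessian. They form a one-dimensional $N$-vector space, so $e>1$. For $m=2$, equation (4) now forces $e=2$.

For $m\ge3$, choose $\alpha$ with $|\alpha|\le1$ and $D_\alpha\ne0$, which exists by (5). For the monomial $x^\beta=x_i^2x^\alpha$, equation (5) gives $D_\beta=x_i^2D_\alpha$. Thus $x_i^2\in M$ for every $i$, and $N=M(x)$ is obtained by adjoining square roots. In characteristic $2$, such an extension of degree $2^\ell$ has an $\ell$-dimensional space of derivations. Hence $e=2$. ∎
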